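# THE POWER OF SUMMARY INDICES WITH NONNEGATIVE WEIGHTS

Claude

*Autonomous unpublished manuscript*

This paper determines how much power can be guaranteed when a treatment is evaluated on $p$ outcomes, its effects are expected to share a sign, and the test must not declare a harmful treatment beneficial. In the worst case over covariance matrices, the best such test needs $p^{2/3+o(1)}$ times the sample size of an oracle who knows the best summary index. A menu of indices with nonnegative weights attains this exponent. With nonnegatively correlated estimates, one suitably weighted index together with Bonferroni-corrected component tests attains it, although these two ingredients alone can need $p^2$ and $p^{1-o(1)}$ times the oracle's sample. For every covariance matrix, each test that never penalizes an improvement in an outcome is matched or beaten, at all beneficial effects simultaneously, by a menu of indices with nonnegative weights.

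# 1. INTRODUCTION

How should a researcher who has measured many outcomes test whether a treatment helps? One common answer is to test the effect on a summary index, usually the scale-normalized (**SN**) index of Kling, Liebman, and Katz (2007) or the inverse-covariance (**IC**) index of Anderson (2008). Another is to test the components one by one with a multiplicity correction. An index is supposed to gain power when the effects point in the same direction. Fedchenko (2026) shows that this is not guaranteed: neither index dominates, and Bonferroni-corrected component tests can beat both. Moreover, **IC** weights can be negative, so a treatment that harms every component can appear beneficial. These findings leave open how much power can be guaranteed without risking such a sign reversal, and by which procedure.

Call a test *sign-valid* if it rejects with probability at most $\alpha$ whenever no component improves. Against any given effect, the most powerful sign-valid test uses an index with nonnegative weights. Only an oracle can use that index, because the weights depend on the effect. The *cost* of a feasible test is the factor by which the oracle's sample size must be multiplied to guarantee the same power against every nonnegative effect.

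The main result, Theorem 1, is that the smallest attainable cost is $p^{2/3+o(1)}$ in the worst case over covariance matrices. The upper bound is attained by a menu of indices with nonnegative weights. The lower bound covers all sign-valid tests, including nonlinear ones and those with data-dependent negative weights. Table I compares this rate with familiar procedures.

TABLE I

WORST-CASE COST AGAINST NONNEGATIVE EFFECTS

| Procedure | Cost | Source |
|---|---|---|
| Best single index | $p^2$ | Proposition 2 |
| Bonferroni, alone or combined with **SN** or **IC** | at least $p^{1-o(1)}$ | Section 4 |
| **Best sign-valid test** | $p^{2/3+o(1)}$ | Theorem 1 |
| Wald test (not sign-valid) | order $p^{1/2}$ | classical |

Two further results complete the picture. Theorem 2 holds exactly, for each covariance matrix: every test that is nondecreasing in each estimate is matched or beaten by a menu of nonnegative indices. Theorem 3 concerns nonnegatively correlated estimates. In that case, $p+1$ ordinary t-tests attain the two-thirds rate, one for each component and one for an index in which all components contribute equally to the variance.

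*Literature* Index tests for multiple outcomes go back to O'Brien (1984), and the choice of a single contrast by worst-case efficiency to Abelson and Tukey (1963). Logan and Tamhane (2001) propose combining a global test with component tests and evaluate the combination by simulation. Lau (2026) chooses nonnegative weights by mean-squared error rather than by power.

The closest rate results assume identity covariance. Wei, Wainwright, and Guntuboyina (2019) obtain the squared separation rate $p^{1/2}$ for the null of exactly zero effects against nonnegative effects. Blanchard, Carpentier, and Gutzeit (2018) obtain the rate $p$, up to logarithms, for the null of nonpositive effects against unrestricted alternatives. The present problem combines the alternative of the first paper with the null of the second, allows any covariance, and has neither exponent. Its lower bound uses moment matching, as in Lepski, Nemirovski, and Spokoiny (1999), and path-overlap bounds, as in Arias-Castro et al. (2008). The underlying tree is a version of the diamond lattice studied by Derrida and Griffiths (1989).

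Birnbaum (1955) and Eaton (1970) show that convex acceptance regions form complete classes for a point null. With correlated estimates, their dominating tests can have negative weights and need not be sign-valid. Theorem 2 preserves monotonicity, a property advocated by Cohen and Sackrowitz (1998). Its analytic step is a constrained version of a convexity theorem of Chambolle, Goldman, and Novaga (2013) and is proved here directly.

*Notation* Inequalities between vectors hold componentwise. The vector of ones is $\vec 1$, the indicator vector of a set $S$ is $1_S$, and $e_j:=1_{\{j\}}$. The vector $\delta_S$ agrees with $\delta$ on $S$ and is zero elsewhere. The standard normal density, distribution function, and $u$-quantile are $\phi$, $\Phi$, and $z_u$. The error probabilities $\alpha,\beta\in(0,1/2)$ are fixed, $p\ge2$, and $K$ denotes positive constants that depend only on $\alpha$ and $\beta$.

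# 2. SETUP AND NOTATION

*Experiment* Let $\hat\tau_n$ estimate the vector $\tau\in\mathbb R^p$ of component effects, oriented so that larger is better, with $\sqrt n(\hat\tau_n-\tau)\xrightarrow{d}\mathcal N(0,V)$. This covers the IV-like estimators in Fedchenko (2026). Under local alternatives $\tau=\delta/\sqrt n$, the vector $\sqrt n\hat\tau_n$ behaves as

$$X\sim\mathcal N(\delta,V).\tag{1}$$

The analysis takes place in (1), with $V$ positive definite and known. The model is exact in a randomized experiment with Gaussian outcomes. Section 3.5 treats estimated $V$.

An index with weights $w\ne0$ has t-statistic and noncentrality

$$t_w:=\frac{w'X}{\sqrt{w'Vw}},\qquad \Delta_w(\delta):=\frac{w'\delta}{\sqrt{w'Vw}}.$$

DEFINITION 1: *Sign-valid test.* A test $\psi:\mathbb R^p\to[0,1]$ is sign-valid if $E_\delta[\psi]\le\alpha$ for all $\delta\le0$.

DEFINITION 2: *Index test.* An index test is given by a finite or countable menu of pairs $(w,c)$ with $w\ge0$ and $w\neq0$. It rejects when $t_w>c$ for some pair, and its rejection probability at $\delta=0$ is at most $\alpha$.

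The joint law of the variables $t_w-\Delta_w(\delta)$ does not depend on $\delta$. Hence every index test satisfies

$$P_\delta\big(\Delta_w(\delta)\ge t_w-c\ \text{ for all }(w,c)\text{ in the menu}\big)\ge1-\alpha\qquad\text{for all }\delta\in\mathbb R^p.\tag{2}$$

An index test is therefore sign-valid. When it rejects, it also names an index whose effect can be declared positive.

*Oracle and cost* For $\delta\ge0$, the oracle noncentrality is

$$\Delta^*(\delta):=\max_{w\ge0,\ w\ne0}\Delta_w(\delta).$$

This function is nondecreasing, subadditive, and positively homogeneous. The oracle reaches power $1-\beta$ against $\tau$ at the sample size $n^*=(z_{1-\alpha}+z_{1-\beta})^2/\Delta^*(\tau)^2$.

DEFINITION 3: *Cost.* The cost of a test $\psi$ is

$$\mathcal C(\psi,V):=\frac{\sup\{\Delta^*(\delta)^2:\ \delta\ge0,\ E_\delta[\psi]<1-\beta\}}{(z_{1-\alpha}+z_{1-\beta})^2}.$$

Thus $\psi$ has power at least $1-\beta$ against every nonzero $\tau\ge0$ once $n>\mathcal C(\psi,V)\,n^*$.

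*Procedures* Let $v$ be the unique minimizer of the strictly convex function $\frac12w'Vw-\sum_j\log w_j$ over $w>0$. Its first-order conditions are

$$v_j\,(Vv)_j=1\quad(j=1,\dots,p),\qquad\text{so that }v'Vv=p.\tag{3}$$

These are the equal-risk-contribution weights of portfolio theory (Maillard, Roncalli, and Teïletche (2010)), and (3) is a case of the factorization of Lozanovskii (1969). The resulting index is called the equal-risk (**ER**) index. It has positive weights, is positively correlated with every component, and does not depend on the units of measurement.

PROCEDURE 1: *Equal-Risk Index with Component Tests.*

1. Compute $v$ from (3);
2. Reject if $t_v>z_{1-\alpha/2}$ or $\max_jt_{e_j}>z_{1-\alpha/(2p)}$.

PROCEDURE 2: *Equal-Risk Index with Indices for Sparse Effects.*

1. Compute $v$ from (3) and set $k:=\lceil(p^2/\log p)^{1/3}\rceil$;
2. Let $\mathcal G$ consist of the vectors $g$ with $g_j=l_j/(2k\Delta^*(e_j))$, where $l_j\in\{0,\dots,2k\}$ and between one and $k$ of the $l_j$ are nonzero;
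3. For each $g\in\mathcal G$, choose weights $w_g\ge0$ that attain $\Delta^*(g)$;
4. Reject if $t_v>z_{1-\alpha/2}$ or $\max_{g\in\mathcal G}t_{w_g}>z_{1-\alpha/(2|\mathcal G|)}$.

Both are index tests. Procedure 1 is meant for practice. Procedure 2 has a very large menu and serves to establish what is attainable under arbitrary correlation.

# 3. THEORETICAL RESULTS

Section 3.1 treats the oracle and single indices, and Section 3.2 gives the main result. Sections 3.3 and 3.4 cover monotone tests and nonnegatively correlated estimates.

## 3.1. THE ORACLE AND THE BEST SINGLE INDEX

PROPOSITION 1 — Power envelope: *For nonzero $\delta\ge0$, the largest power of a sign-valid test at $\delta$ is $\Phi(\Delta^*(\delta)-z_{1-\alpha})$.*

This envelope is known from the literature on moment inequalities (Romano, Shaikh, and Wolf (2014)). It shows that the oracle of Section 2 is the right benchmark for all sign-valid tests. Appendix A contains a proof.

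PROPOSITION 2 — Best single index: *For every $V$, the test that rejects when $t_v>z_{1-\alpha}$ has cost at most $p^2$. No choice of a single index as a function of $V$ guarantees a smaller cost.*

A fixed index does worst when the estimates are highly correlated and only one component is affected. The proof is in Appendix A.

## 3.2. THE TWO-THIRDS LAW

THEOREM 1 — Minimax cost: *For all sufficiently large $p$,*

$$p^{2/3}\,e^{-K\sqrt{\log p\,\log\log p}}\ \le\ \sup_V\ \inf_{\psi\ \text{sign-valid}}\ \mathcal C(\psi,V)\ \le\ K\,(p\log p)^{2/3}.$$

*Procedure 2 satisfies the upper bound for every $V$.*

The upper bound rests on a property of the **ER** index: whatever it misses is carried by few components.

PROPOSITION 3 — What the **ER** index misses: *For every $V$, $\delta\ge0$, and $x>0$, there is a set $S$ of at most $p\,\Delta_v(\delta)/x$ components such that*

$$\Delta^*(\delta)\le x+\Delta^*(\delta_S).\tag{4}$$

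Suppose that the **ER** index has bounded noncentrality. Then $k$ components account for the oracle noncentrality up to an error of order $p/k$. Searching over effects on $k$ components requires a critical value of order $\sqrt{k\log p}$. Balancing the two terms gives $\Delta^*(\delta)\lesssim(p\log p)^{1/3}$ for any undetected effect. Appendix A gives the details.

The lower bound holds in a stronger form, with power barely above the level.

PROPOSITION 4 — Undetectable benefits: *There are covariance matrices $V_p$ and numbers $\epsilon_p\to0$ with the following property. For large $p$, every sign-valid test has power at most $\alpha+\epsilon_p$ at some $\delta\ge0$ with*

$$\Delta^*(\delta)^2\ge p^{2/3}e^{-K\sqrt{\log p\,\log\log p}}.$$

A common factor can hide the average effect, but a test can still try to read the sign from the shape of the estimates. For instance, sparse benefits are skewed to the right and sparse harms to the left. The proof in Appendix B removes such clues.

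It builds two families of sets of outcomes, called row and column patterns. Within a block of outcomes, every row pattern meets every column pattern exactly once. Strong noise can therefore conceal the column patterns while leaving indices supported on row patterns precise. Under that noise, harming a few column patterns except on a subset $S$ looks like benefiting $S$. A polynomial extrapolation then matches such harmful treatments to beneficial ones that the oracle detects easily.

## 3.3. MONOTONE TESTS

A test is *monotone* if it is nondecreasing in each coordinate of $X$. This is the nonlinear counterpart of having no negative weights. Examples include Fisher's and Simes's combinations of one-sided p-values, rules that count significant components, and rules that require a significant nonnegative index and no significant harm.

THEOREM 2 — Index tests dominate monotone tests: *Fix any $V$.*

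*(i) For every monotone test $\psi$ with $E_0[\psi]=\alpha$, there is an index test $\psi^*$ with $E_0[\psi^*]=\alpha$ and*

$$E_\delta[\psi^*]\ge E_\delta[\psi]\qquad\text{for all }\delta\ge0.$$

*(ii) If $V$ has nonnegative entries, then every index test of size $\alpha$ is admissible against $\delta\ge0$ among all tests with level $\alpha$ at $\delta=0$.*

A researcher who refuses to penalize an improvement thus loses nothing by using summary indices, provided that a menu of them is allowed. The guarantee (2) comes at no extra cost.

The proof, in Appendix C, shows that the most powerful monotone test against a mixture of alternatives thresholds the isotonic regression of the likelihood ratio. The likelihood ratio is convex, and isotonic regression under a Gaussian law preserves convexity. The acceptance region is therefore convex and decreasing, which makes it an intersection of half-spaces with nonnegative normals.

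## 3.4. NONNEGATIVELY CORRELATED ESTIMATES

Define

$$\kappa:=\min_{w\ge0,\ w\neq0}\ \frac{w'Vw}{\sum_jV_{jj}w_j^2}.$$

Then $\kappa=1$ when $V$ has nonnegative entries. In general, $\kappa$ is at least the smallest eigenvalue of the correlation matrix.

An *index-reporting rule* looks at the data, possibly with randomization, and either abstains or reports weights $w\ge0$ that sum to one. It must satisfy

$$P_\delta(\text{it reports }w\text{ and }w'\delta\le0)\le\alpha\qquad\text{for all }\delta\in\mathbb R^p.$$

Its power is the probability of reporting. Index tests are such rules by (2). So are rules that learn nonnegative weights on one part of the sample and test them on the rest.

THEOREM 3 — One index and the components suffice:

*(i) For every $V$ and $\delta\ge0$,*

$$\Delta^*(\delta)^3\le\frac{27\,p}{4\kappa}\ \Delta_v(\delta)\ \max_j\Delta_{e_j}(\delta)^2.\tag{5}$$

*Consequently, Procedure 1 has cost at most $K(p\log p/\kappa)^{2/3}$.*

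*(ii) For large $p$, there is a matrix $V=I+\sigma^2\vec1\vec1'$ under which every index-reporting rule and every monotone sign-valid test has cost at least $K^{-1}(p/\log p)^{2/3}$.*

Over matrices with nonnegative entries, Procedure 1 is thus minimax within both classes, up to a factor of order $(\log p)^{4/3}$. The hard matrix in (ii) is the simplest case of the single-factor model in Fedchenko (2026). Part (ii) makes no claim about tests that neither are monotone nor report an index. The proof is in Appendix A.

## 3.5. ESTIMATED COVARIANCE

PROPOSITION 5 — Feasible procedure: *Fix $p$. Suppose that $\sqrt n(\hat\tau_n-\tau_n)\xrightarrow{d}\mathcal N(0,V)$ and $\hat V_n\xrightarrow{p}V$. Run Procedure 1 with $X=\sqrt n\hat\tau_n$ and with $\hat V_n$ in place of $V$. Then the bounds in (2), with $\delta=\sqrt n\tau_n$, hold with probability at least $1-\alpha-o(1)$. If $\sqrt n\tau_n$ converges, the rejection probability converges to the corresponding power in (1).*

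The bounds refer to the index with the weights actually reported, so the variability of those weights requires no correction. The same reasoning underlies the shifted t-test of Fedchenko (2026).

# 4. ILLUSTRATIONS

The examples have unit variances and nonnegative correlations. In a homoskedastic experiment, the **SN** weights are then proportional to $\vec1$ and the **IC** weights to $V^{-1}\vec1$.

## 4.1. EXAMPLE A: GROUPS OF RELATED OUTCOMES

Let the outcomes form uncorrelated groups, with a common correlation inside each group. Consider a group of size $b$ and correlation $\rho$, and write $f=1+(b-1)\rho$. Up to scale, its members receive weight $1$ under **SN**, $1/f$ under **IC**, and $1/\sqrt f$ under **ER**. Here the **ER** weights are the geometric mean of the two familiar ones.

## 4.2. EXAMPLE B: SN CANNOT REPLACE ER

Let $p=2m$. The first $m$ estimates have pairwise correlation $1/2$. The last $m$ are independent of each other and of the first. The effect equals $a=1/\log p$ on the last $m$ components and zero elsewhere.

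Then $\Delta^*(\delta)^2\ge ma^2$, while the **SN** noncentrality is at most $\sqrt2\,a\to0$. Put $z=z_{1-\alpha/(2p)}$. The normal hazard rate is at most $z+1$ on $(-\infty,z]$, so the component tests reject with probability at most

$$p\,\Phi(a-z)\le\frac\alpha2\,e^{a(z+1)}\to\frac\alpha2.$$

Procedure 1 with **SN** in place of **ER** therefore has power at most $\alpha+o(1)$. Its cost is at least of order $p/(\log p)^2$. The same calculation applies to Bonferroni tests alone.

## 4.3. EXAMPLE C: IC CANNOT REPLACE ER

Keep the same effect. Let the first $m$ estimation errors be independent. Let each of the last $m$ equal the average of the first $m$ plus independent noise of variance $1-1/m$.

Then $V1_{\{1,\dots,m\}}=\vec1$, so the **IC** index puts zero weight on every affected component. The sum of the last $m$ estimates has variance $2m-1$, which gives $\Delta^*(\delta)^2\ge ma^2/2$. Procedure 1 with **IC** in place of **ER** again has cost at least of order $p/(\log p)^2$.

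# 5. CONCLUSION

When effects share a sign and sign reversals must be avoided, the worst-case price of not knowing the best index is a factor $p^{2/3+o(1)}$ in sample size. Indices with nonnegative weights attain this exponent, and they match or beat every monotone test. Three recommendations follow.

1. Test an index and its components together. Each covers the effects that the other misses.
2. When worst-case power is the goal, use the **ER** weights and report them. Neither **SN** nor **IC** gives the same guarantee.
3. After a rejection, report the bounds in (2). They remain valid even if the effects have mixed signs.

Several questions remain open. Theorem 1 determines the exponent but not the lower-order factor, and its lower bound uses a highly structured covariance matrix. The exponent for unrestricted sign-valid tests under nonnegative correlation is not determined here. Nor does the paper provide a computationally efficient version of Procedure 2, or cover estimated $V$ when $p$ grows with $n$.

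# A. PROOFS AND AUXILIARY RESULTS

The lower bounds use the following fact about total variation distance:

$$V\succeq uu'\quad\Longrightarrow\quad \mathrm{TV}\big(\mathcal N(\mu,V),\,\mathcal N(\mu-\eta u,V)\big)\le\eta/2\qquad(\eta>0).\tag{6}$$

Indeed, $V\succeq uu'$ implies $u'V^{-1}u\le1$, so the distance is at most $2\Phi(\eta/2)-1$.

PROOF *of Proposition 1* Let $w^*$ maximize $w'\delta-\frac12w'Vw$ over $w\ge0$. It is nonzero, and the optimality conditions are

$$\delta_0:=\delta-Vw^*\le0,\qquad w^{*\prime}\delta_0=0.$$

A sign-valid test has level $\alpha$ at $\delta_0$. By the Neyman–Pearson lemma, its power at $\delta$ is at most $\Phi(\sqrt{w^{*\prime}Vw^*}-z_{1-\alpha})$. Moreover, $\sqrt{w^{*\prime}Vw^*}=\Delta_{w^*}(\delta)\le\Delta^*(\delta)$. The t-test on an index attaining $\Delta^*(\delta)$ achieves the stated power. *Q.E.D.*

PROOF *of Proposition 2* For $w,\delta\ge0$, (3) and the Cauchy–Schwarz inequality give

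$$w'\delta=\sum_jv_j\delta_j\,w_j(Vv)_j\le\max_j(v_j\delta_j)\ w'Vv\le\max_j(v_j\delta_j)\sqrt{p\,w'Vw}.$$

Hence

$$\Delta^*(\delta)\le\sqrt p\,\max_jv_j\delta_j,\qquad\text{while}\qquad\sum_jv_j\delta_j=\sqrt p\,\Delta_v(\delta).\tag{7}$$

It follows that $\Delta^*(\delta)\le p\,\Delta_v(\delta)$. Power below $1-\beta$ means $\Delta_v(\delta)<z_{1-\alpha}+z_{1-\beta}$, so the cost is at most $p^2$.

Conversely, let $V$ have unit variances and all correlations equal to $\rho\in(0,1)$. An index with a negative weight has infinite cost. If $w\ge0$ sums to one, then $w'Vw\ge\rho$ and $w_j\le1/p$ for some $j$. Thus $\Delta_w(e_j)\le1/(p\sqrt\rho)$, whereas $\Delta^*(e_j)\ge1$. The cost is at least $\rho p^2$, and $\rho$ can be arbitrarily close to one. *Q.E.D.*

PROOF *of Proposition 3* Take $S=\{j:v_j\delta_j>x/\sqrt p\}$. The identity in (7) gives $|S|\le p\,\Delta_v(\delta)/x$. The inequality in (7) gives $\Delta^*(\delta_{S^c})\le x$. Subadditivity yields (4). *Q.E.D.*

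PROOF *of Theorem 1* The lower bound follows from Proposition 4, because $\alpha+\epsilon_p<1-\beta$ for large $p$.

For the upper bound, let $\delta\ge0$ be nonzero. Proposition 3 with $x=p\,\Delta_v(\delta)/k$ gives a set $S$ with $|S|\le k$. If $\delta_S\ne0$, put $u=\delta_S/\Delta^*(\delta_S)$. Monotonicity gives $u_j\Delta^*(e_j)\le1$ for every $j$. Round each of these numbers down to a multiple of $1/(2k)$, and let $g\le u$ be the corresponding vector. By subadditivity,

$$\Delta^*(u-g)\le\frac{k}{2k},\qquad\text{so}\qquad\Delta^*(g)\ge\frac12.$$

In particular, $g\in\mathcal G$. Since $\delta\ge\Delta^*(\delta_S)\,g$ and $w_g\ge0$, it follows that $\Delta_{w_g}(\delta)\ge\Delta^*(\delta_S)/2$. Therefore, also when $\delta_S=0$,

$$\Delta^*(\delta)\le\frac pk\,\Delta_v(\delta)+2\max_{g\in\mathcal G}\Delta_{w_g}(\delta).$$

If Procedure 2 has power below $1-\beta$, so does each t-test in its menu. Then

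$$\Delta^*(\delta)\le\frac pk\,(z_{1-\alpha/2}+z_{1-\beta})+2\Big(\sqrt{2\log(2|\mathcal G|/\alpha)}+z_{1-\beta}\Big).$$

Finally, $|\mathcal G|\le(2kp+1)^k$, so both terms are at most $K(p\log p)^{1/3}$. *Q.E.D.*

PROOF *of Theorem 3* (i) Let $\delta\ne0$ and $B=\max_j\Delta_{e_j}(\delta)$. For $w\ge0$ and any set $S$, the Cauchy–Schwarz inequality gives

$$w'\delta_S\le B\sqrt{|S|}\,\Big(\sum_jV_{jj}w_j^2\Big)^{1/2}\le B\sqrt{|S|\,w'Vw/\kappa}.$$

Hence (4) implies $\Delta^*(\delta)\le x+B\sqrt{p\,\Delta_v(\delta)/(\kappa x)}$. At $x^3=p\,\Delta_v(\delta)B^2/(4\kappa)$, the right side equals $3x$, which proves (5).

If Procedure 1 has power below $1-\beta$, then $\Delta_v(\delta)<z_{1-\alpha/2}+z_{1-\beta}$ and $B<z_{1-\alpha/(2p)}+z_{1-\beta}\le K\sqrt{\log p}$. Substituting in (5) gives the cost bound.

(ii) Set

$$\eta=\frac{1-\alpha-\beta}2,\quad a=\frac1{\sqrt{\log p}},\quad q=\Big(\frac{\log p}p\Big)^{1/3},\quad b=\frac{25qa}\eta,\quad\sigma=\frac b\eta.$$

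Take $p$ large enough that $a\le1$ and $q\le1/2$. Let $\xi_1,\dots,\xi_p$ be independent Bernoulli$(q)$ variables and let $\delta=a\xi$. Write

$$X=Y+\sigma F\vec1,\qquad Y=a\xi+Z,$$

where $F,Z_1,\dots,Z_p$ are independent standard normal variables, independent of $\xi$. Bayes' rule gives $E[\xi_j\mid Y]\le2qe^{aY_j}$. Jensen's inequality gives

$$E\big[e^{a\max_jZ_j}\big]\le\Big(\sum_jE\big[e^{Z_j/a}\big]\Big)^{a^2}=e^{3/2}.$$

Therefore $E\big[\max_jE[\xi_j\mid Y]\big]\le2qe^{5/2}\le25q$.

Apply an index-reporting rule to $X-b\vec1$, whose mean given $\xi$ is $a\xi-b\vec1$. By validity, the rule reports some $w$ with $w'\xi\le b/a$ with probability at most $\alpha$. Given $Y$, its output is independent of $\xi$, so $E[w'\xi\cdot1\{\text{report}\}]\le25q$. By Markov's inequality, it reports some $w$ with $w'\xi>b/a$ with probability at most $\eta$.

By (6) with $u=\sigma\vec1$, the same rule applied to $X$ reports with probability at most

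$$\alpha+\tfrac32\eta<1-\beta.$$

With probability tending to one, $\vec1'\xi\ge qp/2$. For large $p$, the power is thus below $1-\beta$ at some $\delta=a\xi$ with $\vec1'\xi\ge qp/2$. At that point, the weights $w=\xi$ give

$$\frac1{\Delta^*(\delta)^2}\le\frac2{a^2qp}+\frac{\sigma^2}{a^2}=\Big(2+\frac{625}{\eta^4}\Big)q^2.$$

This proves the bound for index-reporting rules, and hence for index tests. A monotone sign-valid test can be mixed with the constant test $1$ to have size exactly $\alpha$, without losing power. Theorem 2(i) then extends the bound to it. *Q.E.D.*

PROOF *of Proposition 5* The equation $Vv-(1/v_j)_j=0$ has a positive definite Jacobian in $v$. By the implicit function theorem, $v$ is continuous in $V$. Slutsky's theorem then shows that the $p+1$ statistics $\sqrt n\,w'(\hat\tau_n-\tau_n)/(w'\hat V_nw)^{1/2}$, with the estimated weights, converge jointly to their null law in (1). The boundary of the rejection region has probability zero in the limit, so both claims follow. *Q.E.D.*

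# B. THE LOWER BOUND

Fix $d\ge2$ and put $m=2^d$. Consider a rooted tree of depth $d$ in which every internal node has four children, arranged in a $2\times2$ table. Its $m^2$ leaves form a set $\Omega$. A node of depth $\ell-1$ is said to be at level $\ell$.

For $A\subseteq\{1,\dots,d\}$, a *pattern of type $A$* is built as follows. Retain the root. At each retained node at level $\ell$, retain one row of its children if $\ell\in A$, and one column if $\ell\notin A$. The pattern is the set of $m$ retained leaves.

In a *random* pattern of type $A$, the choices at different nodes are independent and uniform. *Row patterns* have type $\{1,\dots,d\}$, and *column patterns* have type $\emptyset$. Let $Q_j$ be the law of a random pattern whose type is a uniformly chosen set of size $j$. For a law $Q$ on patterns, write $M_s(Q):=E_{S\sim Q}[1_S^{\otimes s}]$.

LEMMA B.1 — Patterns:

*(i) A row pattern and a column pattern share exactly one leaf.*

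*(ii) A pattern of type $A$ is covered by $2^{|A|}$ column patterns.*

*(iii) Independent random patterns $S,S'$ of the same type satisfy $E[e^{|S\cap S'|/(2d)}]\le2$.*

*(iv) Each entry of $M_s(Q_j)$ is a polynomial of degree at most $s$ in $j\in\{0,\dots,d\}$.*

PROOF (i) A row and a column share exactly one child. By induction, the two patterns share exactly one retained node at every depth.

(ii) Let $S$ have type $A$. For each $b\in\{1,2\}^A$, build a column pattern $U_b$ as follows. At levels $\ell\in A$, take column $b_\ell$. At other levels, copy the column chosen by $S$ at nodes that $S$ retains, and choose arbitrarily elsewhere. A leaf of $S$ whose path from the root uses column $b_\ell$ at each $\ell\in A$ belongs to $U_b$.

(iii) A node retained by both patterns has two common retained children with probability $1/2$, and none otherwise, independently across nodes. The expectation therefore equals $1+x_d$, where

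$$x_0=e^{1/(2d)}-1\le\frac1d,\qquad x_{i+1}=x_i+\frac{x_i^2}2.$$

Since $1/x_{i+1}=1/x_i-1/(2+x_i)\ge1/x_i-1/2$, it follows that $1/x_d\ge d/2\ge1$.

(iv) An entry equals $P(T\subseteq S)$ for a set $T$ of at most $s$ leaves. Given the type $A$, this probability is a product over the internal nodes on the paths from the root to $T$. Each factor is the probability that the required children of that node are retained.

If only one child is required, the factor is $1/2$ for both rows and columns. At most $s$ nodes require more than one child. Hence the product depends on at most $s$ of the indicators $1\{\ell\in A\}$, and is a multilinear polynomial in them. Under a uniform set $A$ of size $j$, a product of $i$ distinct indicators has mean $\binom ji/\binom di$. This is a polynomial of degree $i$ in $j$. *Q.E.D.*

LEMMA B.2 — Two indistinguishable laws: *Let $1\le r<d$ be an integer and $a^2=2^{-4d/r}/(2d)$. There are laws $\pi_0,\pi_1$ on patterns such that:*

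*(i) $\pi_0$ is concentrated on patterns whose types have at most $r$ elements;*

*(ii) $\pi_1$ gives the row patterns probability at least $(2d)^{-r}$;*

*(iii) the mixtures of $\mathcal N(a1_S,I)$ over $\pi_0$ and over $\pi_1$ are within $m^{-2}$ in total variation.*

PROOF By Lagrange interpolation, every polynomial $f$ of degree at most $r$ satisfies

$$f(d)=\sum_{j=0}^rc_jf(j),\qquad c_j=\prod_{0\le i\le r,\ i\ne j}\frac{d-i}{j-i}.$$

Here $\sum_jc_j=1$ and $\sum_j|c_j|\le\sum_jd^r/(j!(r-j)!)\le(2d)^r$. Write $c_j^\pm$ for the positive and negative parts, and put $\Lambda=\sum_jc_j^+=1+\sum_jc_j^-$. Define

$$\pi_0=\frac1\Lambda\sum_{j=0}^rc_j^+Q_j,\qquad\pi_1=\frac1\Lambda\Big(Q_d+\sum_{j=0}^rc_j^-Q_j\Big).$$

These probability laws satisfy (i) and (ii). By Lemma B.1(iv), $M_s(\pi_0)=M_s(\pi_1)$ for all $s\le r$.

For the law $Q$ of a random pattern of fixed type, Lemma B.1(iii) gives

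$$\|M_s(Q)\|^2=E\big[|S\cap S'|^s\big]\le2\,s!\,(2d)^s,$$

where the norm is Euclidean. Both $\pi_0$ and $\pi_1$ are mixtures of such laws, so $\|M_s(\pi_1)-M_s(\pi_0)\|^2\le8\,s!\,(2d)^s$.

Let $L_0,L_1$ be the likelihood ratios of the two Gaussian mixtures relative to $\mathcal N(0,I)$. Under that law, the likelihood ratios for means $a1_S$ and $a1_{S'}$ have inner product $e^{a^2|S\cap S'|}$. Expand this exponential and put $\theta=2da^2=2^{-4d/r}\le1/16$. Then

$$E\big[(L_1-L_0)^2\big]=\sum_{s\ge0}\frac{a^{2s}}{s!}\|M_s(\pi_1)-M_s(\pi_0)\|^2\le8\sum_{s>r}\theta^s\le\theta^r=m^{-4}.$$

The Cauchy–Schwarz inequality gives (iii). *Q.E.D.*

PROOF *of Proposition 4* Let $d=\lfloor\frac13\log_2p\rfloor$ and $m=2^d$, so that $m^3\le p$ and $m^2\ge p^{2/3}/4$. Any coordinates beyond the first $m^3$ can be taken to be independent noise with zero effect. It therefore suffices to treat $p=m^3$.

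Split the outcomes into $m$ blocks $\Omega_1,\dots,\Omega_m$, each a copy of $\Omega$. Set $r=\lceil\sqrt{d/\log d}\,\rceil$, which is less than $d$ for large $p$. Take $a,\pi_0,\pi_1$ from Lemma B.2, and put $b=a2^r/m$.

*Step 1: The two priors.* For $i\in\{0,1\}$, draw patterns $S_g\subseteq\Omega_g$ independently from $\pi_i$ and put

$$\mu^i=a\sum_{g=1}^m1_{S_g}.$$

The beneficial effect is $\delta^1=\mu^1\ge0$.

Under $\pi_0$, Lemma B.1(ii) covers each $S_g$ by column patterns $U_{g,1},\dots,U_{g,2^r}$, with repetitions if necessary. The harmful effect is

$$\delta^0=\mu^0-a\sum_{g=1}^m\sum_{l=1}^{2^r}1_{U_{g,l}}\le0.$$

Let $\mathcal H$ be the span of the vectors $1_U-m^{-1}1_{\Omega_g}$, over all blocks $g$ and all column patterns $U\subseteq\Omega_g$. Then

$$\delta^0=\mu^0-b\vec1-h,\qquad h=a\sum_{g,l}\big(1_{U_{g,l}}-m^{-1}1_{\Omega_g}\big)\in\mathcal H.$$

*Step 2: The covariance matrix.* The vector $h$ takes finitely many values. Choose $\Gamma$ with $\Gamma\ge d\|h\|$ for all of them. With $P_{\mathcal H}$ the orthogonal projection onto $\mathcal H$, define

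$$V_p=I+d^2b^2\,\vec1\vec1'+\Gamma^2P_{\mathcal H}.$$

*Step 3: No test separates the priors.* The matrix $V_p$ dominates $uu'$ both for $u=db\vec1$ and for $u=dh$. Two applications of (6) show that replacing $\delta^0$ by $\mu^0$ changes the law of $X$ by at most $1/d$ in total variation.

With identity covariance the blocks are independent. By Lemma B.2(iii), the mixtures over $\mu^0$ and $\mu^1$ then differ by at most $m\cdot m^{-2}$. Adding independent $\mathcal N(0,V_p-I)$ noise cannot increase this distance. Since $\delta^0\le0$, every sign-valid test satisfies

$$E\big[E_{\delta^1}[\psi]\big]\le\alpha+\frac1d+\frac1m.\tag{8}$$

*Step 4: The oracle succeeds.* Under $\pi_1$, the number $J$ of blocks carrying a row pattern is binomial with mean at least $m(2d)^{-r}$. By Chebyshev's inequality, the event

$$\mathcal E=\big\{J\ge\tfrac12m(2d)^{-r}\big\}$$

has probability at least $1-4(2d)^r/m$, which tends to one.

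On $\mathcal E$, let $w$ be the indicator of the union of these $J$ row patterns. A row pattern has $m$ leaves and meets each column pattern of its block once. Hence $w$ is orthogonal to $\mathcal H$, and

$$w'\delta^1=aJm,\qquad w'V_pw=Jm+d^2b^2(Jm)^2.$$

Consequently,

$$\frac1{\Delta^*(\delta^1)^2}\le\frac1{a^2Jm}+\frac{d^24^r}{m^2}\le\frac{2(2d)^{r+1}2^{4d/r}+d^24^r}{m^2}\le\frac{e^{K\sqrt{d\log d}}}{m^2}.$$

By (8), some value of $\delta^1$ in $\mathcal E$ has power at most $(\alpha+1/d+1/m)/P(\mathcal E)$. This bound tends to $\alpha$ and does not depend on the test. *Q.E.D.*

# C. MONOTONE TESTS

Write $P_0=\mathcal N(0,V)$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(P_0)$. Let $\mathcal M_j$ be the closed convex cone of functions that are nondecreasing in $x_j$, up to null sets. Put $\mathcal M=\bigcap_j\mathcal M_j$, and let $\Pi_j$ and $\Pi$ be the projections onto these cones.

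Let $\mathcal F$ be the cone of nonnegative convex functions in $L^2(P_0)$. It is closed, because convex functions that converge to finite limits on a dense set converge everywhere to a convex function.

LEMMA C.1 — Isotonic regression preserves convexity: *If $f\in\mathcal F$, then $\Pi f\in\mathcal F$.*

PROOF *Step 1: Truncated normal variables.* Let $U$ be uniform on $(0,1)$. For $x>1$, the variable $T_x=\Phi^{-1}(U/x)$ is a standard normal conditioned to lie below $\Phi^{-1}(1/x)$. The claim is that, for any $x_0,x_1>1$ and $\lambda\in[0,1]$, some $x>1$ satisfies

$$E[\chi(T_x)]\le E\big[\chi\big((1-\lambda)T_{x_0}+\lambda T_{x_1}\big)\big]\qquad\text{for all convex }\chi.\tag{9}$$

For $u\in(0,1]$, define

$$J_u(x)=-E[T_x1\{U\le u\}]=x\,\phi(\Phi^{-1}(u/x)).$$

Then $J_u'(x)=G(\Phi^{-1}(u/x))$, where $G(s)=\phi(s)+s\Phi(s)>0$. Define $\ell$ by $\ell(\log\Phi(s))=\log G(s)$, and put $H=\phi/\Phi$. Differentiation gives

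$$\ell'(\log\Phi(s))=\frac{\Phi(s)^2}{\phi(s)G(s)}=-\frac1{H'(s)}.$$

The function $H$ is decreasing and convex (Sampford (1953)), so $\ell$ is convex. It follows that

$$\frac{J_u'(x)}{J_1'(x)}=\exp\{\ell(\log u-\log x)-\ell(-\log x)\}$$

is nondecreasing in $x$. Thus $J_u$ is a convex function of $J_1$.

Choose $x$ with $J_1(x)=(1-\lambda)J_1(x_0)+\lambda J_1(x_1)$. Then $J_u(x)\le(1-\lambda)J_u(x_0)+\lambda J_u(x_1)$ for all $u$. Both variables in (9) are increasing functions of $U$. They have equal means, and the quantile function of $T_x$ has the larger integral over every interval $(0,u)$. This is the quantile characterization of the convex order (Shaked and Shanthikumar (2007), Theorem 3.A.5), so (9) holds.

*Step 2: One coordinate.* Choose linear coordinates $(t,y)$ such that $t$ increases in the direction $e_j$ and, under $P_0$, is a standard normal variable $T$ independent of $y$. Then $\Pi_j$ is isotonic regression in $t$ for each fixed $y$. Define

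$$A(s,y)=E[f(T,y)\mid T\le s],\qquad \underline A(y)=\inf_sA(s,y).$$

The projection is

$$\Pi_jf(t,y)=\max\Big\{\underline A(y),\ \inf_{s\ge t}f(s,y)\Big\}.\tag{22}$$

To verify this, fix $y$. If $f(\cdot,y)$ is nondecreasing, both sides equal $f$. Otherwise, convexity makes $f(\cdot,y)$ strictly decreasing near $-\infty$. Since $\partial_sA=H\cdot(f-A)$, the average $A$ decreases until the first point $s^*\le\infty$ at which it meets $f$. Beyond that point both are nondecreasing.

The right side of the formula thus equals the pooled average $A(s^*,y)$ for $t\le s^*$ and equals $f$ afterwards. The Gaussian integral of the residual over $(-\infty,s]$ is nonnegative for all $s$ and vanishes for $s\ge s^*$. These are the optimality conditions for isotonic regression.

The second term in the maximum is convex, being a partial infimum of a convex function. For the first, take $y=(1-\lambda)y_0+\lambda y_1$. By (9) and the convexity of $f$,

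$$\underline A(y)\le E[f(T_x,y)]\le(1-\lambda)E[f(T_{x_0},y_0)]+\lambda E[f(T_{x_1},y_1)].$$

Taking infima over $x_0$ and $x_1$ shows that $\underline A$ is convex. It is finite almost everywhere, hence everywhere. Therefore $\Pi_jf\in\mathcal F$.

*Step 3: All coordinates.* For $\epsilon\in(0,1)$, let $u_\epsilon$ minimize

$$\epsilon\|u-f\|^2+\frac{1-\epsilon}p\sum_j\|u-\Pi_ju\|^2.$$

It is the fixed point of the contraction $u\mapsto\epsilon f+(1-\epsilon)p^{-1}\sum_j\Pi_ju$. By Step 2 this map preserves $\mathcal F$, so $u_\epsilon\in\mathcal F$.

Comparing the objective with its value at $\Pi f$ shows that $\|u_\epsilon-f\|\le\|\Pi f-f\|$ and that $\|u_\epsilon-\Pi_ju_\epsilon\|\to0$ as $\epsilon\to0$. Any weak limit point therefore lies in $\mathcal M$ and is at least as close to $f$ as $\Pi f$ is, so it equals $\Pi f$. The set $\mathcal F$ is closed and convex, hence weakly closed. *Q.E.D.*

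Let $\mathcal T$ be the set of tests in $\mathcal M$ with $E_0[\psi]=\alpha$.

LEMMA C.2 — Monotone Neyman–Pearson lemma: *For every finitely supported prior $\pi$ on $\{\delta\ge0,\ \delta\ne0\}$, average power has an almost everywhere unique maximizer in $\mathcal T$, and the maximizer is an index test.*

PROOF Let $P_\pi$ be the mixture law. Its likelihood ratio $L=dP_\pi/dP_0$ is a positive combination of exponentials, so $L\in\mathcal F$. By Lemma C.1, $g=\Pi L$ is convex and monotone.

Because $g$ is a projection onto a cone,

$$\langle L-g,h\rangle\le0\qquad\text{for all }h\in\mathcal M.\tag{10}$$

For a bounded Lipschitz function $\chi$, the function $g+\epsilon\chi(g)$ is monotone for small $\epsilon$ of either sign. Hence $\langle L-g,\chi(g)\rangle=0$. Dominated convergence gives

$$\langle L-g,1\{g>c\}\rangle=\langle L-g,1\{g\le c\}\rangle=0\qquad\text{for all }c.\tag{11}$$

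Next, $g$ has no atoms under $P_0$. A level set of a convex function above its infimum is null, so only a minimum value $c_0$ needs attention. Let $D_t=\{x:\vec1'x\le-t\}$. Applying (10) to $h=-1_{D_t}$ gives

$$c_0\le\frac{P_\pi(D_t)}{P_0(D_t)}\to0\qquad(t\to\infty),$$

because $\vec1'\delta>0$ on the support of $\pi$. By (11), $P_\pi(g=c_0)=c_0P_0(g=c_0)\le0$. Since $P_\pi$ and $P_0$ are equivalent, this level set is null too.

Choose $c$ such that $\psi^*=1\{g>c\}$ has size $\alpha$. For every $\psi\in\mathcal T$,

$$\langle L,\psi\rangle\le\langle g,\psi\rangle\le\langle g,\psi^*\rangle=\langle L,\psi^*\rangle.$$

The three steps use (10), the pointwise inequality $(g-c)(\psi^*-\psi)\ge0$, and (11). Equality forces $\psi=\psi^*$ almost everywhere.

The set $\{g\le c\}$ is closed, convex, and decreasing. It is therefore a countable intersection of half-spaces with nonnegative normals, so $\psi^*$ is an index test. *Q.E.D.*

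PROOF *of Theorem 2* (i) Let $\delta_1,\delta_2,\dots$ be nonzero and dense in the nonnegative orthant. The set $\mathcal T$ is convex and weakly compact, and power at each $\delta_i$ is a continuous linear functional on it. For each $N$, let $\psi_N\in\mathcal T$ maximize

$$\min_{i\le N}\big(E_{\delta_i}[\psi_N]-E_{\delta_i}[\psi]\big).$$

The maximum is nonnegative, since $\psi\in\mathcal T$. By the minimax theorem, $\psi_N$ maximizes average power for some prior on $\delta_1,\dots,\delta_N$. By Lemma C.2, it is an index test. Denote its acceptance region by $B_N$.

Since $P_0(B_N)=1-\alpha$, all these regions meet a fixed ball. Along a subsequence, their distance functions therefore converge locally uniformly to that of a closed, convex, decreasing set $B$.

A point outside $B$ eventually lies outside $B_N$. If $x$ is interior to $B$, then $x+\epsilon\vec1\in B$ for some $\epsilon>0$. That point is a limit of points of $B_N$, which eventually exceed $x$, so $x\in B_N$ eventually. The boundary of $B$ is null.

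By dominated convergence, $\psi^*=1-1_B$ is an index test of size $\alpha$ with at least the power of $\psi$ at every $\delta_i$. Continuity of power extends this to all $\delta\ge0$.

(ii) The argument is that of Stein (1956). Let $\psi^*$ be an index test of size $\alpha$. Let $\psi$ have $E_0[\psi]\le\alpha$ and differ from $\psi^*$ on a set of positive measure. Then $\psi<1$ on a set of positive measure inside some rejection half-space $\{w'x>c\}$ of $\psi^*$.

Take $\delta=tVw$, which is nonnegative for $t>0$. The likelihood ratio at $\delta$ is proportional to $e^{t(w'x-c)}$. As $t\to\infty$,

$$E_0\big[(1-\psi)e^{t(w'X-c)}\big]\to\infty,\qquad E_0\big[(1-\psi^*)e^{t(w'X-c)}\big]\le1.$$

For large $t$, the test $\psi$ therefore has strictly less power at $\delta$ than $\psi^*$. *Q.E.D.*
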